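\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\hT}{\widehat{\mathcal{T}}}
\newcommand{\hG}{\widehat{G}}
\newcommand{\dom}{\mathsf{dom}}
\newcommand{\vstart}{\mathsf{start}}
\newcommand{\vend}{\mathsf{end}}
\newcommand{\near}{\mathsf{near}}
\newcommand{\deep}{\mathsf{deep}}
\newcommand{\len}[1]{\lVert #1\rVert}
\newcommand{\PR}[1]{{\normalfont\bfseries P#1}}
\renewcommand{\paragraph}[1]{\smallskip\par\noindent{\bfseries #1}}

\begin{document}
\sloppy

\title{One-way definability of two-way transducers
       by marking two output letters}
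\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A functional two-way transducer is one-way definable if its function can
be computed in a single left-to-right pass. Baschenis, Gauwin, Muscholl
and Puppis (LICS'17) showed how to decide this property in doubly
exponential space, and how to build an equivalent one-way transducer in
triply exponential time. We give a short, self-contained proof of their
theorem. It follows two marked output letters under pumping, and uses
the pigeonhole principle where earlier proofs use idempotent loops,
Ramsey-type theorems and word combinatorics. The bounds it yields are
optimal: polynomial space for the decision and doubly exponential time
for the construction.
\end{abstract}

\section{Introduction}\label{sec:introduction}

Finite-state transducers, which are automata that write while they read,
are among the oldest models of word transformations~\cite{sch61}. Letting
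the input head move in both directions adds no power to finite
automata~\cite{RS59,she59}. With transducers the situation is different,
since a two-way head makes it possible to reverse or duplicate the input.
The functions obtained in this way are called regular. They can also be
described by monadic second-order logic~\cite{EH01} and by streaming
string transducers~\cite{AC10}.

Moving backwards has a price, because the input has to remain available.
One would therefore like to recognize the functional two-way transducers
that are equivalent to a one-way transducer. Filiot, Gauwin, Reynier and
Servais~\cite{fgrs13} solved this problem with a non-elementary
procedure. Baschenis, Gauwin, Muscholl and Puppis obtained elementary
bounds, first for sweeping transducers~\cite{bgmp15} and then in
general~\cite{bgmp17}. The proof in~\cite{bgmp17} analyses the idempotent
loops of two-way runs, finds such loops with Simon's factorization
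theorem, derives periodicity from word equations and the theorem of Fine
and Wilf, and decomposes runs into factors of two kinds that are
simulated separately.

In this paper we prove the main theorem of~\cite{bgmp17} without any of
these steps. The reason they can be avoided is that we never describe the
whole output of a pumped run. We mark two output letters and record in
the states how many marks have been written. Every loop, idempotent or
not, then shifts each mark by a fixed amount, and the periodicity we need
follows by moving one mark to the place of the other. The one-way
transducer obeys one rule throughout: on each input position it writes as
many letters as the two-way run writes there. Apart from Savitch's
theorem, everything needed for the main theorem is proved below.

\emph{Related work.} The journal version~\cite{bgmp18} simplifies some
of the combinatorics of~\cite{bgmp17} and keeps its overall plan and its
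bounds. Muscholl and Puppis~\cite{MP19} lowered these bounds by means of
Jecker's Ramsey theorem for monoids~\cite{jecker21}, so we claim no
novelty for the doubly exponential size of the one-way transducer. To our
knowledge that route decides the problem in exponential space, and the
polynomial space bound is new.

Several of our ingredients have earlier sources. The idea that two loops
whose outputs appear in the wrong order force periodicity is central
to~\cite{fgrs13,bgmp15,bgmp17}, and our conflicts are a variant of the
inversions of~\cite{bgmp17}. Our rule for the number of letters to write
is the one used in~\cite{bgmp17} inside periodic blocks. Our deep
positions are related to the diagonals of~\cite{bgmp17} and to the
crosses of~\cite{bkmp21}. Locating a guessed output letter by counting is
familiar from Gurari's equivalence test~\cite{gurari82}, and choosing the
output from one forward and one backward automaton is the principle of
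Sch\"utzenberger's bimachines~\cite{sch61}.

\emph{Overview.} Section~\ref{sec:preliminaries} recalls transducers and
crossing sequences. The theorem is stated in Section~\ref{sec:main}, and
marked runs are defined in Section~\ref{sec:marks}.
Section~\ref{sec:conflicts} contains the two combinatorial arguments.
Section~\ref{sec:oneway} turns them into a one-way transducer and a
decision procedure.

\section{Preliminaries}\label{sec:preliminaries}

\paragraph{Two-way transducers.}
We use the model of~\cite{bgmp17}. Inputs are words of
${\vdash}\Sigma^*{\dashv}$, where ${\vdash},{\dashv}\notin\Sigma$ are end
markers. A \emph{two-way transducer} $\cT$ has a finite set $Q$ of
states, an initial state $q_0$, a set of final states, an output alphabet
$\Gamma$, and finitely many transitions. A transition has a source state,
reads the letter under the head, appends a word of $\Gamma^*$ to the
output, enters a target state, and moves the head one position to the
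left or to the right. There are no left moves on $\vdash$. A run is
\emph{successful} if it starts on $\vdash$ in state $q_0$ and ends with a
right move on $\dashv$ into a final state. We write $\dom(\cT)$ for the
set of inputs with a successful run.

The transducer is \emph{functional} if successful runs on the same input
have the same output. It is \emph{one-way} if it has no left moves; it
may still be non-deterministic. It is \emph{one-way definable} if some
one-way transducer has the same input-output pairs. We write
$\cT'\subseteq\cT$ if every input-output pair of $\cT'$ is one of $\cT$.

The size $|\cT|$ includes the alphabets and the words written by the
transitions. \emph{Exponential} means at most $2^{P(|\cT|)}$ for a fixed
polynomial $P$. The $p$-th letter of a word $W$ is denoted $W[p]$, for
$1\le p\le|W|$.

\paragraph{Normalization.}
A run is \emph{normalized} if it never reads the same input position
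twice in the same state. Any successful run can be normalized by deleting
the parts between such repetitions. If $\cT$ is functional, the output
stays the same, because the input does.

\paragraph{Crossing sequences.}
We recall the classical encoding of normalized runs by paths of a finite
graph~\cite{HU79}. A \emph{column} on a letter $a$ is a non-empty
sequence $t_1,\dots,t_k$ of transitions that read $a$, have pairwise
distinct source states, and end with a right move. Let $q_j$ and $q'_j$
be the source and the target of $t_j$.
\begin{itemize}
\item The \emph{left crossing sequence} of the column consists of $q_1$,
  followed by $q'_j,q_{j+1}$ for each left move $t_j$ in turn.
\item Its \emph{right crossing sequence} consists of $q'_j,q_{j+1}$ for
  each right move $t_j$ with $j<k$ in turn, followed by $q'_k$.
\end{itemize}

The vertices of the \emph{crossing graph} $G$ of $\cT$ are the sequences
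of fewer than $2|Q|$ states and two more vertices, $\vstart$ and $\vend$.
Each column on a letter of $\Sigma$ is an edge from its left to its right
crossing sequence. A column on $\vdash$ with left crossing sequence
$(q_0)$ is an edge from $\vstart$ to its right crossing sequence. A
column on $\dashv$ whose right crossing sequence is a single final state
is an edge from its left crossing sequence to $\vend$.

Paths may repeat vertices and edges. The \emph{input} of a path is the
word read by its columns. A path is \emph{successful} if it leads from
$\vstart$ to $\vend$, and it is a \emph{loop} at a vertex $c$ if it is
non-empty and leads from $c$ to $c$.

\begin{lemma}\label{lem:paths}
For any two-way transducer, listing the transitions taken at each input
position is a bijection from normalized successful runs to successful
paths.
\end{lemma}

\begin{proof}
In a run, the right crossing sequence of one column and the left crossing
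sequence of the next both list the states entered when the head passes
between the two positions. So the columns form a successful path. They
determine the run, since each visit to a position takes the next
transition of its column.

Conversely, we show by induction that a path from $\vstart$ to
$(s_0,\dots,s_{2k})$ can be assembled into pieces of run
$\rho_0,\dots,\rho_k$ that together execute every column in order. Here
$\rho_0$ begins on $\vdash$ in state $q_0$, each other $\rho_j$ begins on
the last letter in state $s_{2j-1}$, and each $\rho_j$ ends by leaving
that letter to the right in state $s_{2j}$. For a column on $\vdash$, the
pieces are its transitions. When a column is appended, $\rho_0$ leads to
its first transition, and $\rho_j$ links its $j$-th left move to its next
transition. Splitting the result after each right move of the new column
gives the new pieces. At $\vend$ one piece remains, and it is the
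required run.
\end{proof}

From now on we identify successful paths with their runs.

\section{From two-way to one-way transducers}\label{sec:main}

The next two examples show two different reasons why a transducer can do
without its left moves.

\begin{example}\label{ex:rotate}
A transducer can map $ua$ to $au$, where $a$ is a letter, by fetching $a$
from the end of the input and going back to copy $u$. A one-way
transducer guesses $a$, writes it, copies the input with a delay of one
letter, and finally checks its guess. This works because only a bounded
amount of output is out of place.
\end{example}

\begin{example}[from~\cite{bgmp17}]\label{ex:square}
Let $R$ be a regular language. A transducer can map $u\in R$ to $uu$ by
copying $u$, returning, and copying $u$ again. For $R=\{a,b\}^*$ it is
not one-way definable. For $R=(abc)^*$ it is: one pass can write the next
two letters of $abcabc\cdots$ for each letter of $u$. An unbounded amount
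of output is now out of place, but each letter is determined by its
position modulo~$3$.
\end{example}

The proof of our theorem shows that there are no other reasons.

\begin{theorem}\label{th:main}
Given a functional two-way transducer $\cT$, one can construct in doubly
exponential time a one-way transducer $\cT'$ such that
\begin{itemize}
\item $\cT'\subseteq\cT$, and
\item $\dom(\cT')=\dom(\cT)$ if and only if $\cT$ is one-way definable.
\end{itemize}
Whether $\dom(\cT')=\dom(\cT)$ holds can be decided in space polynomial
in $|\cT|$.
\end{theorem}

The main theorem of~\cite{bgmp17} is the same statement with triply
exponential time and doubly exponential space. The bounds above match the
known lower bounds: an equivalent one-way transducer may need doubly
exponentially many states~\cite{bgmp15}, and one-way definability is
\textsc{PSpace}-hard~\cite{fgrs13}.

The rest of the paper proves Theorem~\ref{th:main} for a fixed functional
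transducer $\cT$ with crossing graph $G$. We define a pattern called a
conflict, and show that one-way definability excludes it
(Proposition~\ref{prop:conflict}). Without conflicts, the output that is
far out of place is periodic (Proposition~\ref{prop:period}). This lets a
one-way transducer find each output letter with bounded counters
(Proposition~\ref{prop:construction}).

\section{Marking runs of two-way transducers}\label{sec:marks}

\paragraph{Marks.}
Let $\hT$ be the transducer that behaves like $\cT$, marks at most two
output letters of its choice, and counts the marks in its state.
Formally, its states are the pairs $(q,i)\in Q\times\{0,1,2\}$. It starts
in $(q_0,0)$, and $(q,i)$ is final when $q$ is. A transition of $\cT$
from $q$ to $q'$ gives a transition from $(q,i)$ to $(q',i')$ for all
$i\le i'$ and every way of marking $i'-i$ letters of the word it writes.
The size of $\hT$ is polynomial in $|\cT|$.

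In the crossing graph of $\hT$, keep the vertices and edges that become
vertices and edges of $G$ when counters and marks are erased. Then
discard the vertices whose counters are not in non-decreasing order; no
run uses them. Call the result $\hG$. By Lemma~\ref{lem:paths} applied to
$\hT$, the successful paths of $\hG$ are exactly the normalized
successful runs of $\cT$ with at most two marked output positions.

The \emph{shape} of a vertex of $\hG$ is the vertex of $G$ obtained by
erasing its counters. A vertex is determined by its shape and by how many
of its counters equal $0$ and $1$. Hence at most
\[
  M=4|Q|^2
\]
vertices have any given shape.

\paragraph{Phases.}
The \emph{phase} of an output letter is the number of marked letters
strictly before it. It can be read off the transition of $\hT$ that
writes the letter. For a path $u$, let $\len{u}$ be the total number of
letters written by its columns. For a path of $\hG$, let $\len{u}_i$ be
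the number of those that have phase $i$. These quantities are additive
under concatenation of paths. If a successful path $\pi$ has its marks at
output positions $p<p'$, then
\begin{equation}\label{eq:marks}
  p=\len{\pi}_0
  \qquad\text{and}\qquad
  p'-p=\len{\pi}_1 .
\end{equation}
The first equality also holds if $p$ is the only mark.

Inserting a loop into a successful path of $\hG$ gives another successful
path. The loop contains no mark, since it could be inserted three times.
So \emph{the marked letters and their order stay the same, and their
positions change according to~\eqref{eq:marks}}. Together with the length
of the output, this is all we need to know about pumping.

\paragraph{Constants.}
Let $C\ge1$ be a bound, polynomial in $|\cT|$, on the number of letters
written by a column. Let $N$ be $M$ times the number of vertices of $G$,
so that $\hG$ has at most $N$ vertices. We put
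\[
  H=M!\,,\qquad B=2CN,\qquad D=H\cdot B^{M}.
\]
Since $M$ is polynomial, $N$, $H$, $B$ and $D$ are exponential.

\section{Conflicts and periods}\label{sec:conflicts}

A conflict involves a loop that writes after both marks and, further to
the right in the input, a loop that writes before both marks.

\begin{definition}\label{def:conflict}
A \emph{conflict} consists of a successful path $uvw$ of $\hG$ with two
marks, a loop $x$ at the last vertex of $u$, and a loop $y$ at the last
vertex of $uv$, such that, for $b=\len{y}_0$,
\begin{itemize}
\item $\len{x}_2\ge1$ and $1\le b\le B$,
\item the distance $\len{uvw}_1$ between the marks is a multiple of $bH$,
\item the marks are on two different letters of $\Gamma$.
\end{itemize}
\end{definition}

\noindent
The path $v$ may be empty, and $x,y$ need not occur in $uvw$. For
instance, take Example~\ref{ex:square} with $R=\{a,b\}^*$ and one state
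for each pass. On the word $a^{H+1}b$, mark the output positions $2$ and
$H+2$. The column on the first $a$ is a loop that writes one letter of
phase $0$ and one of phase $2$. Using it as both $x$ and $y$ gives a
conflict.

\begin{proposition}\label{prop:conflict}
If $\cT$ is one-way definable, then it has no conflict.
\end{proposition}

\begin{proof}
Let $\cS$ be an equivalent one-way transducer with $s$ states, and let
$K=s!$. Suppose that there is a conflict. For $m,n\ge0$, consider the
successful path
\[
  \pi_{m,n}=u\,x^m\,v\,y^n\,w ,
\]
and let $W_{m,n}$ be its output with the marks erased. Note that
$|W_{m,n}|\ge m\len{x}$. We look at a fixed output position as $n$
varies, first through $\cS$ and then through $\cT$.

\begin{claim}\label{claim:oneway}
There is a constant $E\ge0$ such that $W_{m,n}[p]=W_{m,n+K}[p]$ whenever
$n\ge s$ and $p\le m\len{x}-E$.
\end{claim}

Let $E$ be the number of columns of $y^sw$ times the maximal length of a
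word written by a transition of $\cS$. Take a successful run of $\cS$ on
the input of $\pi_{m,n}$, and let $\alpha$ be what it writes on the input
of $ux^mv$. As $n\ge s$, the run is in the same state before and after
some $k$ consecutive copies of $y$, where $1\le k\le s$. Repeating this
part $K/k$ more times shows that $\alpha$ is a prefix of $W_{m,n+K}$, as
well as of $W_{m,n}$. If instead we delete such parts until $n'<s$ copies
remain, we see that $W_{m,n'}$ consists of $\alpha$ and at most $E$
further letters. Thus $|\alpha|\ge m\len{x}-E$, which proves the claim.

\begin{claim}\label{claim:twoway}
We have $W_{m,n}[p]=W_{m,n+H}[p]$ whenever $p\le m\len{x}$ and
$n\ge(p+1)M$.
\end{claim}

Remove the two marks from the run $\pi_{m,n}$ and mark position $p$
instead. In the resulting path of $\hG$, exactly $p$ letters have
phase~$0$. Among $p+1$ disjoint groups of $M$ consecutive copies of $y$,
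one group therefore writes no letter of phase~$0$. The $M+1$ vertices
that delimit its copies have the same shape, so two of them are equal.
They enclose a loop that spans $k\le M$ copies and writes no letter of
phase~$0$. Repeating this loop $H/k$ more times gives a successful path
with the same input as $\pi_{m,n+H}$. By~\eqref{eq:marks} its marked
letter $W_{m,n}[p]$ is still at position $p$. Since $\cT$ is functional,
the claim follows.

\smallskip
We return to the two original marks. Fix a multiple $n_0\ge s$ of $bH$.
By~\eqref{eq:marks}, the second mark of $\pi_{m,n_0}$ is at position
\[
  p=m\big(\len{x}-\len{x}_2\big)+\text{a term independent of }m .
\]
As $\len{x}_2\ge1$, we can fix a multiple $m$ of $bH$ so large that
$p\le m\len{x}-E$. With these values of $m$ and $p$, put
$g(n)=W_{m,n}[p]$. Then $g(n_0)$ is the second marked letter.

The distance between the marks of $\pi_{m,n_0}$ is
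\[
  \Delta=\len{uvw}_1+m\len{x}_1+n_0\len{y}_1 ,
\]
which is a multiple of $bH$. Let $n_1=n_0+\Delta/b$, so that
$n_1\equiv n_0\pmod H$. Each further copy of $y$ moves the first mark by
$b$ positions. The first mark of $\pi_{m,n_1}$ is therefore at position
$p$, and $g(n_1)$ is the first marked letter. But for large $t$ we have
\[
  g(n_0)=g(n_0+tK)=g(n_1+tK)=g(n_1),
\]
by Claim~\ref{claim:oneway} for the outer equalities and by
Claim~\ref{claim:twoway} for the middle one. So the two marked letters
are equal, a contradiction.
\end{proof}

We now make precise which part of the output is far out of place. A
\emph{cut} is a pair $(u,v)$ of possibly empty paths such that $uv$ is a
successful path of $G$. Given a cut, let $W$ be the output of $uv$. For a
position $p$ of $W$, let
\begin{itemize}
\item $\ell(p)$ be the number of positions $>p$ written by columns of
  $u$,
\item $r(p)$ be the number of positions $\le p$ written by columns of
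  $v$.
\end{itemize}
Of the first $p$ positions, $\len{u}-\ell(p)$ are written by $u$ and
$r(p)$ by $v$. Hence
\begin{equation}\label{eq:offset}
  p=\len{u}+r(p)-\ell(p).
\end{equation}
We call $p$ \emph{deep} if $\ell(p)\ge B$ and $r(p)\ge B$.

\begin{proposition}\label{prop:period}
If $\cT$ has no conflict, then for every cut there is a number $d$, with
$1\le d\le D$, such that $W[p]=W[p']$ for all deep positions
$p\equiv p'\pmod d$.
\end{proposition}

\begin{proof}
For a vertex $c$ of $\hG$, let $b(c)$ be the least positive value of
$\len{y}_0$ over the loops $y$ at $c$, or $1$ if there is no such value.
Then $b(c)\le B$. Indeed, if an edge of a loop at $c$ writes a letter of
phase~$0$, then shortest paths from $c$ to this edge and back complete it
to a loop with fewer than $2N$ edges.

Fix a cut $(u,v)$. We may assume that it has a deep position; let $p_0$
be the least one. Call a column of $v$ \emph{early} if it writes a
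position $\le p_0$. Since $r(p_0)\ge B$, the path $v$ has at least
$B/C=2N$ early columns, counted with repetitions. As $G$ has $N/M$
vertices, more than $M$ of these columns begin at the same vertex
$\sigma$ of $G$. Define
\[
  d=H\cdot\prod_{c\text{ of shape }\sigma}b(c)\ \le\ D .
\]

Let $p<p'$ be deep positions that are congruent modulo $d$. Marking them
turns $uv$ into a successful path of $\hG$, on which we find two loops.

At most $M$ vertices have shape $\sigma$, so two early columns now begin
at the same vertex $c$ of shape $\sigma$. The path between these two
visits to $c$ is a loop, and its first column writes a letter of
phase~$0$, because $p_0\le p$. Hence there is a loop $y$ at $c$ with
$\len{y}_0=b(c)$.

Since $\ell(p')\ge B$, at least $2N$ columns of $u$ write a letter of
phase~$2$. Two of them begin at the same vertex of $\hG$. This gives a
loop $x$ with $\len{x}_2\ge1$ at an earlier point of the path than $y$.

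Finally, $b(c)H$ divides $d$, and hence $p'-p$. The first two conditions
of Definition~\ref{def:conflict} thus hold. The third must fail, which
means that $W[p]=W[p']$.
\end{proof}

\section{One-way definability}\label{sec:oneway}

In this section we construct the transducer $\cT'$ and complete the
following characterization.

\begin{theorem}\label{th:characterization}
Let $\cT'$ be the transducer of Proposition~\ref{prop:construction}
below. Then the following conditions are equivalent:
\begin{itemize}
\item[\PR1)] $\cT$ is one-way definable.
\item[\PR2)] $\cT$ has no conflict.
\item[\PR3)] $\dom(\cT')=\dom(\cT)$.
\end{itemize}
\end{theorem}

\paragraph{From periods to output letters.}
The transducer $\cT'$ will guess a successful path of $G$. When it
reaches the cut $(u,v)$, it will have written the first $\len{u}$ letters
of the output $W$. To go on, it needs letters $W[\len{u}+j]$ with
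$1\le j\le C$. It finds them from the following \emph{tests} on the cut,
where $\gamma\in\Gamma$, $1\le j\le C$ and $1\le d\le D$:
\begin{itemize}
\item $\near(\gamma,j)$: some position $p$ satisfies $W[p]=\gamma$,
  $\ell(p)<B$ and $r(p)-\ell(p)=j$;
\item $\deep(\gamma,j,d)$: some deep position $p$ satisfies $W[p]=\gamma$
  and $r(p)-\ell(p)\equiv j\pmod d$.
\end{itemize}
These correspond to Examples~\ref{ex:rotate} and~\ref{ex:square},
respectively.

\begin{definition}\label{def:certified}
A letter $\gamma$ is \emph{certified at offset $j$} if either
\begin{itemize}
\item $\near(\gamma,j)$ holds, or
\item $\near(\gamma',j)$ fails for all $\gamma'$ and, for some $d\le D$,
  $\gamma$ is the only letter for which $\deep(\gamma,j,d)$ holds.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:certified}
Let $(u,v)$ be a cut, $1\le j\le C$, and $p=\len{u}+j\le|W|$. No letter
other than $W[p]$ is certified at offset $j$. If $\cT$ has no conflict,
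then $W[p]$ is certified.
\end{lemma}

\begin{proof}
By~\eqref{eq:offset}, $p$ is the only position with $r(p)-\ell(p)=j$. If
$\ell(p)<B$, then $\near(\gamma,j)$ holds exactly for $\gamma=W[p]$, and
we are done. Otherwise $\near(\gamma,j)$ fails for all $\gamma$, and $p$
is deep because $r(p)>\ell(p)\ge B$. Then $\deep(W[p],j,d)$ holds for
every $d$, so no other letter is certified. By~\eqref{eq:offset} again,
the tests $\deep(\gamma,j,d)$ concern only deep positions congruent to
$p$ modulo $d$. If there is no conflict, the number $d$ of
Proposition~\ref{prop:period} therefore certifies $W[p]$.
\end{proof}

\paragraph{From output letters to a one-way transducer.}
It remains to evaluate all tests at all cuts in a single pass.

\begin{proposition}\label{prop:construction}
One can construct in doubly exponential time a one-way transducer
$\cT'\subseteq\cT$ such that $\dom(\cT')=\dom(\cT)$ if $\cT$ has no
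conflict.
\end{proposition}

\begin{proof}
Encode a cut $(u,v)$ as the word $u\#v$, whose letters are edges of $G$
and a separator $\#$. Each test is performed on such words by a
non-deterministic finite automaton of exponential size. The automaton
guesses, column by column, a successful path of $\hG$ that has exactly
one mark and becomes $uv$ when counters and marks are erased. It checks
that the mark is on the letter $\gamma$. If $p$ is the marked position,
then $\ell(p)$ is the number of letters of phase~$1$ written by the
columns before $\#$, and $r(p)$ is the number of letters of phase~$0$
written by the columns after $\#$. It suffices to count both up to the
threshold $B+C$ and, for a test $\deep(\gamma,j,d)$, also modulo $d$.

Let $\cA$ be the disjoint union of these $|\Gamma|\,C\,(D+1)$ automata.
Its size is still exponential. For a cut $(u,v)$, let $X_u$ be the set of
states of $\cA$ reached from an initial state by reading $u$, and let
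$Y_v$ be the set of states from which $v$ is accepted. A test holds
exactly when its automaton has a $\#$-transition from $X_u$ to $Y_v$. By
the same rule, any pair $(X,Y)$ of sets of states assigns truth values to
the tests, and so certifies letters as in Definition~\ref{def:certified}.

The states of $\cT'$ are the triples $(c,X,Y)$, where $c$ is a vertex of
$G$ and $X,Y$ are sets of states of $\cA$. For each edge $e$ of $G$ from
$c$ to $c'$, there is a transition from $(c,X,Y)$ to $(c',X',Y')$
whenever
\begin{itemize}
\item $X'$ is the set of $e$-successors of $X$ in $\cA$,
\item $Y$ is the set of $e$-predecessors of $Y'$ in $\cA$, and
\item $(X,Y)$ certifies exactly one letter $\gamma_j$ at each offset
  $j=1,\dots,\len{e}$.
\end{itemize}
This transition reads the input letter of $e$ and writes
$\gamma_1\cdots\gamma_{\len{e}}$. A triple is initial if $c=\vstart$ and
$X$ is the set of initial states of $\cA$. It is final if $c=\vend$ and
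$Y$ is the set of accepting states of $\cA$. The initial triples have no
incoming transitions, so they can be merged into one initial state. The
construction takes doubly exponential time.

A successful run of $\cT'$ follows a successful path of $G$; let $W$ be
the output of that path. By forward induction for $X$ and backward
induction for $Y$, the sets held at each cut $(u,v)$ are $X_u$ and $Y_v$.
By Lemma~\ref{lem:certified}, the transition for the next edge $e$ writes
the letters of $W$ at positions $\len{u}+1,\dots,\len{ue}$. The whole run
therefore writes $W$, and $\cT'\subseteq\cT$.

Now suppose that $\cT$ has no conflict. Every word of $\dom(\cT)$ is the
input of a successful path of $G$. Label each cut $(u,v)$ of this path
with $X_u$ and $Y_v$. By Lemma~\ref{lem:certified} all the required
transitions exist, so we obtain a successful run of $\cT'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:characterization}]
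Proposition~\ref{prop:conflict} shows that \PR1 implies \PR2, and
Proposition~\ref{prop:construction} that \PR2 implies \PR3. As $\cT'$ is
one-way and $\cT'\subseteq\cT$, \PR3 implies \PR1.
\end{proof}

\paragraph{Deciding one-way definability.}
Condition \PR2 can be checked without building $\cT'$, or even $\hG$.

\begin{lemma}\label{lem:pspace}
Whether $\cT$ has a conflict can be decided in polynomial space.
\end{lemma}

\begin{proof}
Vertices and edges of $\hG$ have descriptions of polynomial length, which
can be checked in polynomial time. Guess $b$ with $1\le b\le B$, in
binary. Then guess the path $uvw$ one edge at a time, storing the current
vertex, the marked letters, and the number of letters of phase~$1$ modulo
$bH$. Interrupt this walk twice to guess a loop at the current vertex,
again edge by edge. Check that the first loop writes a letter of
phase~$2$ and that the second writes exactly $b$ letters of phase~$0$. On
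reaching $\vend$, accept if there were two marks, on different letters,
and the stored residue is $0$. This takes non-deterministic polynomial
space, which equals deterministic polynomial space by Savitch's
theorem~\cite{savitch70}.
\end{proof}

Proposition~\ref{prop:construction}, Theorem~\ref{th:characterization}
and Lemma~\ref{lem:pspace} together prove Theorem~\ref{th:main}.

\section{Conclusions}\label{sec:conclusions}

A functional two-way transducer fails to be one-way definable exactly
when it has a conflict, a witness made of two output letters and two
loops. This characterization gives the main theorem of~\cite{bgmp17}
with optimal bounds. Together with the lower bound of~\cite{fgrs13}, it
shows that one-way definability is \textsc{PSpace}-complete.

The authors of~\cite{bgmp17} also apply their method to definability by
sweeping transducers, with or without a bound on the number of passes. We
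have not treated those problems. It would be interesting to know whether
runs with more marks simplify them in the same way.

\end{document}
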